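# Unique Determination of Yukawa Forces from Neutron Spectra in Earth's Gravitational Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ultracold neutron above a mirror probes short-range forces through its energy levels and through its space and momentum distributions. These signals are usually computed at first order for one assumed Yukawa term. In this article, arbitrary superpositions of Yukawa terms of finite range, with any signs and strengths, are treated without perturbative approximation. We prove that the transition frequencies between the levels with quantum numbers in a set $S$ determine the force if and only if $\sum_{n\in S}n^{-1/3}$ diverges. In contrast to the known inverse theorems for the linear potential, no data on the wave functions are needed. We then consider a wave packet that falls from a double mirror system onto a lower mirror. The time dependence of its space distribution at one height, or of its momentum distribution at one momentum, determines the force even if the prepared state is unknown.

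## I. INTRODUCTION

The quantum bouncer [1] has become a laboratory system through experiments with ultracold neutrons [2]. Gravity resonance spectroscopy measures its transition frequencies [3] and limits additional forces sourced by the mirror [4]. The analysis normally starts from a given potential. The level shifts are then computed at first order, as for the general spectral superpositions of Ref. [5], or numerically, as in the recent study [6].

Suda et al. [7] calculated the space and momentum distributions of a neutron that leaves a double mirror system (region I) and falls onto a lower mirror (region II). For one Yukawa term, treated at first order, they found deviations from the Newtonian distributions. They neglected the force in region I and named the resulting uncertainty of the initial state as an obstacle to realistic predictions. This leaves open whether a force always produces a signal, and whether different forces can produce the same one.

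For general potentials, the energy levels do not identify the force. There are short-range deformations of the linear potential that preserve every level, and they have been discussed for neutrons [8]. Accordingly, the uniqueness theorems of Grosse and Martin [9] and Ramm [10] require all levels together with all norming constants, i.e., the slopes of the normalized wave functions at the mirror. The more recent theory of the perturbed half-line Stark operator uses the same data [11].

In this article, we show that for superpositions of Yukawa terms the norming constants and almost all levels can be dispensed with, and we determine exactly which sets of levels suffice. From this we deduce that the distributions of Ref. [7] identify the force without knowledge of the initial state.

The closest earlier idea is due to Martin [12]. Without gravity, he recovered a superposition of exponentials from the left-hand cut of the scattering amplitude. Here a Stokes multiplier [13] takes the place of that cut. Müntz-type and completeness conditions are known in other inverse problems [14,15]. The recovery of a state from its densities, when the potential is fixed, is treated in Ref. [16].

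The article is organized as follows. Chapter II defines the forces and states the results. Chapter III derives an exact quantization condition. Chapter IV proves that the levels determine the force, and chapter V shows that the condition on the levels is sharp. Chapter VI treats the distributions in region II, and chapter VII concludes.

## II. SCHRÖDINGER EQUATION WITH YUKAWA FORCES

### A. The class of forces

As in Ref. [7], we use $\zeta=z/z_0$ with $z_0=(\hbar^2/2m_{\rm N}^2g)^{1/3}$. Energies are measured in units of $E_0=m_{\rm N}gz_0$ and times in units of $\hbar/E_0$. Above an ideal mirror,

$$
-\psi''+[\zeta+W(\zeta)]\psi=\lambda\psi,\qquad \psi(0)=0 .\tag{1}
$$

By a *Yukawa force* we mean a potential

$$
W(\zeta)=\int_{[\kappa_0,\infty)}e^{-\kappa\zeta}\,d\mu(\kappa),\qquad \|W\|:=\int\frac{d|\mu|(\kappa)}{\kappa}<\infty ,\tag{2}
$$

where $\mu$ is a real signed measure and $\kappa_0>0$ is arbitrary. The term $W_0e^{-z/\delta}$ of Ref. [7] is a point mass at $\kappa=z_0/\delta$. The function $W$ is holomorphic for ${\rm Re}\,\zeta>0$, and for $|\theta|<\pi/2$,

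$$
\int_0^\infty|W(\zeta+te^{i\theta})|\,dt\le\frac{\|W\|\,e^{-\kappa_0{\rm Re}\,\zeta}}{\cos\theta}.\tag{3}
$$

Since $W$ is integrable, Eq. (1) has simple eigenvalues $\lambda_1(W)<\lambda_2(W)<\dots$, which depend continuously on $W$. The physical energies are $\epsilon_n=E_0\lambda_n$. In terms of the Airy zeros $a_n$ we have $\lambda_n(0)=-a_n$, and we write

$$
k_n=\sqrt{-a_n}=(3\pi n/2)^{1/3}+o(1).
$$

Throughout, $C$ and $c$ denote positive constants that may change from line to line.

### B. Statement of the results

**Result 1 (energy levels).** Let $S$ be a set of positive integers.

(a) If

$$
\sum_{n\in S}n^{-1/3}=\infty,\tag{4}
$$

then the transition energies $\epsilon_n-\epsilon_l$ with $n,l\in S$ determine $g$ and $W$ uniquely. Moreover, at fixed $g$, two Yukawa forces coincide whenever their spectra share a set of positive numbers $\lambda$ with $\sum\lambda^{-1/2}=\infty$.

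(b) If the sum (4) converges, then for every $\kappa_0>0$ there are Yukawa forces $W\neq0$, with $\|W\|$ arbitrarily small, such that $\lambda_n(W)=\lambda_n(-W)$ for all $n\in S$.

For example, the levels $n=1,8,27,\dots$ determine the force, whereas the levels $n=1,16,81,\dots$ do not.

For the drop experiment, let region I occupy $h\le\zeta\le h+L$ with $h>0$. We call a state $\psi_{\rm I}$ *admissible* if it vanishes outside this interval and at its ends, has a square-integrable second derivative inside, and has nonzero slope at one end at least. Every eigenstate of region I is admissible, also when both of its mirrors exert Yukawa forces, because $\zeta W(\zeta)$ is bounded. Let $\psi_{\rm II}(\zeta,t)$ be the evolution of $\psi_{\rm I}$ under the Hamiltonian of Eq. (1), and let $F_{\rm II}(p,t)$ be its Fourier transform.

**Result 2 (distributions).** Consider two experiments with the same $g$, Yukawa forces $W_1,W_2$, and arbitrary, possibly different, admissible initial states. Suppose that $|\psi_{\rm II}(\zeta,t)|^2$ agrees in both at one height $\zeta>0$ for all $t>0$, or that $|F_{\rm II}(p,t)|^2$ agrees at one real momentum $p$ for all $t>0$. Then $W_1=W_2$.

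## III. EXACT WAVE FUNCTIONS AND QUANTIZATION CONDITION

### A. Three decaying solutions

We put $y=\zeta-\lambda$ and define

$$
A_0={\rm Ai}(y),\qquad A_\pm=\tfrac12[{\rm Ai}(y)\pm i\,{\rm Bi}(y)]=e^{\pm i\pi/3}{\rm Ai}(e^{\mp2\pi i/3}y).\tag{5}
$$

Thus $A_++A_-=A_0$. With the Wronskian $[f,g]=fg'-f'g$ we have $[A_+,A_-]=-i/2\pi$.

We construct perturbed solutions $\phi_j$ by the Liouville–Green method [17]. Choose a direction $\theta=0$ for $j=0$, and $\pi/3<\pm\theta<\pi/2$ for $j=\pm$. Suppose that $\lambda-\zeta$ lies outside the cone

$$
N_\theta=\{te^{i\theta}+t'e^{-2i\theta}:t,t'\ge0\}.
$$

Then $e^{2i\theta}y$ avoids $(-\infty,0]$ along the ray from $\zeta$ in direction $\theta$. Hence there is a branch $\rho=y^{1/2}$ with ${\rm Re}(e^{i\theta}\rho)>0$, and the real part of $\xi=\frac23\rho^3$ increases along the ray.

The function $\rho^{-1/2}e^{-\xi}u$ solves the differential equation in (1) if

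$$
u(\zeta)=1+\int_\zeta^{\zeta+e^{i\theta}\infty}\frac{1-e^{2\xi(\zeta)-2\xi(\zeta')}}{2\rho(\zeta')}\,q(\zeta')\,u(\zeta')\,d\zeta',\qquad q=W-\frac5{16y^2}.\tag{6}
$$

Let $V=\int|q/\rho|\,|d\zeta'|$ along the ray. The $N$th iterate of Eq. (6) is bounded by $V^N/N!$. The series therefore converges for every strength of the force, and

$$
|u-1|\le e^V-1,\qquad |u'|\le|\rho|\,(e^V-1).\tag{7}
$$

For $W=0$ this solution is a multiple of $A_j$. We fix the constant factor so that it equals $A_j$, and use the same factor to define $\phi_j(\zeta,\lambda)$ for general $W$.

The series is holomorphic in $\zeta$ and $\lambda$. Its domain in $\zeta$ is connected, and the differential equation continues it to all of ${\rm Re}\,\zeta>0$. By Eqs. (3) and (7), $\phi_j/A_j\to1$ and $\phi_j'/A_j'\to1$ at infinity. This holds on every ray $|\arg\zeta|<\pi/2$ for $j=0$, and on every ray $\pi/3<\pm\arg\zeta<\pi/2$ for $j=\pm$. A decaying solution is fixed by its asymptotics, so $\phi_\pm$ does not depend on the choice of $\theta$.

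By Eq. (3), $\phi_j'$ is bounded near $\zeta=0$ in closed subsectors. The boundary values $f_j(\lambda)=\phi_j(0,\lambda)$ therefore exist and are the same along all rays. The eigenvalues are the zeros of $f_0$.

### B. The Stokes multiplier

Evaluation at infinity along $\arg\zeta=\pm5\pi/12$ gives $[\phi_0,\phi_\pm]=[A_0,A_\pm]$. Hence $[\phi_0,\phi_++\phi_-]=0$, which means

$$
\phi_++\phi_-=T(\lambda)\,\phi_0,\qquad T=\frac{[\phi_+,\phi_-]}{[A_+,A_-]}.\tag{8}
$$

For real $\lambda$, the number $T$ is real and $f_-=\overline{f_+}$.

Let ${\rm Re}\,\lambda\ge1$ and $\varepsilon=e^{-\kappa_0{\rm Re}\,\lambda}$. For ${\rm Re}\,y\ge0$ we have $|W(y+\lambda)|\le C\varepsilon e^{-\kappa_0{\rm Re}\,y}$. Let $\Gamma$ consist of the rays $\arg y=\pm5\pi/12$, oriented upwards.

The series for $u$ depends on $q$ in a Lipschitz manner. For $|y|\ge1$ we thus have $\phi_j-A_j=O(\varepsilon|\rho^{-1/2}e^{-\xi}|)$, for $j=0,+$ on the upper ray and $j=0,-$ on the lower ray. By Gronwall's inequality, $\phi_j-A_j$ and its derivative are $O(\varepsilon)$ on the remaining part of $\Gamma$. Evaluating Eq. (8) at $y=0$ gives

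$$
T(\lambda)=1+O(e^{-\kappa_0{\rm Re}\,\lambda}).\tag{9}
$$

Now take two forces with a common lower bound $\kappa_0$. By Eq. (8), the Wronskian $[\phi_+^{(1)},\phi_-^{(2)}]$ tends to $T_2[A_+,A_-]$ at the upper end of $\Gamma$ and to $T_1[A_+,A_-]$ at the lower end. Integrating its derivative yields

$$
T_1-T_2=2\pi i\int_\Gamma(W_1-W_2)(y+\lambda)\,\phi_+^{(1)}\phi_-^{(2)}\,dy.\tag{10}
$$

On each ray, we eliminate the growing factor by Eq. (8). The preceding estimates then give $\phi_+^{(1)}\phi_-^{(2)}=A_+A_-+O(\varepsilon)$ uniformly on $\Gamma$.

The product $P=A_+A_-$ obeys $P'''=4yP'+2P$. Hence $J(\kappa)=\int_\Gamma e^{-\kappa y}P\,dy$ obeys $4\kappa J'+(2+\kappa^3)J=0$. The behavior $P\sim\pm i/(4\pi\sqrt y)$ on the two rays fixes the constant as $\kappa\to0$:

$$
J(\kappa)=\frac{i\,e^{-\kappa^3/12}}{2\sqrt{\pi\kappa}}.\tag{11}
$$

Suppose that $\nu=\mu_1-\mu_2\ne0$, and let $\kappa_*$ be the lowest point of its support. Equations (10) and (11) give

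$$
T_1-T_2=-\int\sqrt{\frac\pi\kappa}\,e^{-\kappa^3/12}\,e^{-\kappa\lambda}\,d\nu(\kappa)+O\big(e^{-(\kappa_*+\kappa_0){\rm Re}\,\lambda}\big).\tag{12}
$$

### C. Quantization condition

We write $\lambda=k^2$ with ${\rm Re}\,k>b$, where $b$ is large, and estimate $f_j$ with the following directions.

* For $f_+$ and $-\pi/2<\arg k\le\pi/6$, take $\theta=\max(5\pi/12,\ \pi/4-\frac12\arg k)$.
* For $f_-$ and $-\pi/6\le\arg k<\pi/2$, take the mirror image of this choice.
* For $f_0$ and $\pi/24\le|\arg k|<\pi/2$, take $\theta=0$.

In each case $\lambda\notin N_\theta$, $\cos\theta\ge c\cos(\arg k)$, and $|y|\ge c(|k|^2+|\zeta|)$ on the ray from the origin. Equations (3) and (7) imply

$$
f_j(k^2)/A_j(-k^2)=1+O(1/{\rm Re}\,k).\tag{13}
$$

Within ${\rm Re}\,k>b$, let $\Omega_0$ be the sector $|\arg k|<\pi/6$, and let $\Omega_\pm$ be the sectors $\pi/24<\pm\arg k<\pi/2$. We define a holomorphic phase on each of them:

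$$
e^{-i\Phi_0}=\frac{f_+}{f_-},\qquad e^{-i\Phi_+}=\frac{f_0}{f_-},\qquad e^{-i\Phi_-}=\frac{f_+}{f_0}.\tag{14}
$$

Let $\Theta_j$ be the phases for $W=0$. By Eq. (13) and the asymptotics of the Airy function [17], the branches can be chosen so that

$$
\Theta_j=\tfrac43k^3-\tfrac\pi2+O(|k|^{-3}),\qquad \Phi_j-\Theta_j=O(1/{\rm Re}\,k).\tag{15}
$$

In $\Omega_0\cap\Omega_\pm$, the ratio $f_\mp/f_\pm$ is $O(e^{-c|k|^3})$. The relation $f_++f_-=Tf_0$ therefore gives

$$
\Phi_\pm=\Phi_0\mp i\ln T+O(e^{-c|k|^3})\qquad\text{in }\Omega_0\cap\Omega_\pm .\tag{16}
$$

On the real axis, $\Phi_0$ is real and increasing, and $f_0=0$ is equivalent to $f_+=-f_-$. The large eigenvalues are thus given exactly by

$$
\Phi_0\big(\sqrt{\lambda_n}\big)=(2n-1)\pi .\tag{17}
$$

The label $n$ is correct for $W=0$, and it is preserved when the force is switched on continuously. In particular,

$$
\lambda_n(W)=-a_n+O(n^{-2/3}).\tag{18}
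$$

## IV. DETERMINATION OF THE FORCE FROM THE LEVELS

By Eqs. (9) and (16), the three phases almost form one holomorphic function on a half-plane of $k$. We first use this to show that the phases of two forces with many common levels are exponentially close. We then improve the rate until it contradicts Eq. (12). The second step is a form of the relative Watson lemma of Malgrange and Ramis [18], which we prove directly.

### A. A maximum principle

For a bounded integrable function $v$, the Cauchy transform

$$
\mathcal C[v](k)=\frac1\pi\int\frac{v(k')}{k-k'}\,d^2k'
$$

is continuous, is bounded by $C(\|v\|_\infty+\|v\|_1)$, and satisfies $\bar\partial\,\mathcal C[v]=v$.

Let $U$ be smooth on a closed region $\Sigma$, with $\bar\partial U$ bounded and integrable. Assume either that $\Sigma$ is a half-plane and $U$ is bounded, or that $\Sigma$ is a sector of opening less than $\pi$ and $U$ grows at most exponentially. The Phragmén–Lindelöf theorem, applied to the holomorphic function $U-\mathcal C[\bar\partial U]$, gives

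$$
\sup_\Sigma|U|\le\sup_{\partial\Sigma}|U|+C\big(\|\bar\partial U\|_\infty+\|\bar\partial U\|_1\big).\tag{19}
$$

### B. Exponential smallness of the phase difference

Suppose that $W_1$ and $W_2$ share distinct eigenvalues $x_n^2$ with $x_n>0$ and $\sum1/x_n=\infty$. Put $\Delta_j=\Phi_j^{(1)}-\Phi_j^{(2)}$ and $\gamma=\ln(T_1/T_2)$. The $\Delta_j$ are bounded, $\gamma=O(e^{-c|k|^2})$ in $\Omega_0$, and

$$
\Delta_\pm=\Delta_0\mp i\gamma+O(e^{-c|k|^3})\qquad\text{in }\Omega_0\cap\Omega_\pm.\tag{20}
$$

By Eq. (17), $\Delta_0(x_n)$ is a multiple of $2\pi$. By Eq. (15) it therefore vanishes for large $x_n$. We increase $b$ if necessary and retain only the $x_n>b$.

Using a smooth partition of unity in $\arg k$, we join the $\Delta_j$ into one function $\Delta$ on ${\rm Re}\,k\ge b$. It equals $\Delta_0$ for $|\arg k|\le\pi/12$ and $\Delta_\pm$ for $\pm\arg k\ge\pi/8$. Then $\Delta$ is bounded, and $\bar\partial\Delta=O(e^{-c|k|^2})$ is supported in $\pi/12\le|\arg k|\le\pi/8$.

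Put $w=k-b$ and $w_n=x_n-b$. For a finite index set $I$, let

$$
B_I=\prod_{n\in I}\frac{w_n-w}{w_n+w},\qquad \Sigma_I=\sum_{n\in I}\frac1{w_n}.
$$

For $|\arg w|\ge\pi/12$ we have $|w_n-w|\ge w_n\sin(\pi/12)$, and so

$$
\frac1{|B_I|}\le\prod_{n\in I}\Big(1+\frac{2|w|}{|w_n-w|}\Big)\le e^{8\Sigma_I|w|}.\tag{21}
$$

The quotient $\Delta/B_I$ is smooth and bounded, and $|B_I|=1$ on the boundary. Equations (19) and (21) give

$$
|\Delta|\le Ce^{C_1\Sigma_I^2}|B_I|,
$$

with constants independent of $I$.

Since $\sum1/w_n$ diverges, for any $a>0$ we can move $I$ to infinity in such a way that $\Sigma_I\to a$. Then $B_I\to e^{-2aw}$. At a given point we choose $a={\rm Re}\,w/C_1$ and obtain

$$
|\Delta(k)|\le C\exp\big[-({\rm Re}\,k-b)^2/C_1\big].\tag{22}
$$

### C. Comparison of the Stokes multipliers

On the sector $-\pi/8\le\arg k\le3\pi/8$, we now join $\Delta_+$ to $\Delta_0-i\gamma$, with the same partition of unity. We multiply the result by a smooth cutoff that vanishes for small $|k|$ and equals one for large $|k|$, and call the product $\tilde\Delta$.

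In the variable $v=e^{-i\pi/4}\lambda$, the sector is the half-plane ${\rm Re}\,v\ge0$. Equations (20) and (22) give

$$
|\tilde\Delta|\le Ce^{-c|v|},\qquad|\bar\partial\tilde\Delta|\le Ce^{-c|v|^{3/2}}.
$$

For any large $a$, choose $\vartheta\in(0,\pi/4)$ with $a\sin\vartheta=c$. The function $e^{av}\tilde\Delta$ is bounded on the edges of the sector $|\arg v|\le\pi/2-\vartheta$, and its $\bar\partial$-derivative is bounded and integrable. By Eq. (19), it is bounded on the whole sector.

This sector contains the positive $\lambda$-axis. There $\tilde\Delta=\Delta_0-i\gamma$ for large $\lambda$, and both $\Delta_0$ and $\gamma$ are real. Taking the imaginary part, we find

$$
T_1(\lambda)-T_2(\lambda)=O(e^{-a\lambda})\quad(\lambda\to+\infty)\qquad\text{for every }a.\tag{23}
$$

Assume that $W_1\ne W_2$, and put $a=\kappa_*+\kappa_0$ and $d\tilde\nu=\kappa^{-1/2}e^{-\kappa^3/12}d\nu$. By Eqs. (12) and (23), the function

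$$
\lambda\mapsto\int_{\kappa<a}e^{(a-\kappa)\lambda}\,d\tilde\nu(\kappa)
$$

is bounded on the positive axis. It is entire, of exponential type, and bounded for ${\rm Re}\,\lambda\le0$. The Phragmén–Lindelöf theorem in the two remaining quadrants shows that it is bounded everywhere. It is therefore constant, and it tends to zero as $\lambda\to-\infty$.

Hence $\nu$ vanishes below $a$, which contradicts the definition of $\kappa_*$. This proves the second statement of Result 1(a).

### D. Transition energies

Suppose that $(g_1,W_1)$ and $(g_2,W_2)$ give the same transition energies within a set $S$ that satisfies Eq. (4). Then $\epsilon_n^{(1)}-\epsilon_n^{(2)}$ is constant on $S$. By Eq. (18), the two values of $E_0$ agree and the constant is zero. Thus $g_1=g_2$, and the levels in $S$ coincide. Since $\sqrt{\lambda_n}\sim(3\pi n/2)^{1/3}$, the previous section gives $W_1=W_2$. This completes the proof of Result 1(a).

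There is a consequence for models with finitely many parameters. Fix $g$, and consider sums of $M$ Yukawa terms whose strengths and positive ranges lie in a compact box. The differences between the transition energies of two such sums are real analytic in both sets of parameters. The ring of germs of real analytic functions on a compact box is Noetherian [19], so finitely many of these differences generate the same ideal as all of them. Therefore *finitely many* transitions within $S$ already distinguish any two different forces of the model.

## V. FORCES THAT SHARE A SPARSE SET OF LEVELS

We now assume $\sum_{n\in S}1/k_n<\infty$ and prove Result 1(b).

### A. Level shifts for smooth spectral densities

Let $X$ be the space of real functions $m$ in the Sobolev space $H^3(\mathbb R)$ that vanish for $\kappa\le\kappa_0$. Let $W_m$ be the force with $d\mu=m\,d\kappa$. It satisfies $\|W_m\|\le C\|m\|_X$.

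The function $(1+\zeta)^3W_m$ is the Laplace transform of $(1+\partial_\kappa)^3m$, so it belongs to the Hardy space $H^2$ of the right half-plane. Arc length on a ray is a Carleson measure, uniformly in the angle. Carleson's embedding theorem [20] and the Cauchy–Schwarz inequality give

$$
\int_0^\infty(1+t^2)\,|W_m(te^{i\theta})|\,dt\le C\|m\|_X\qquad(|\theta|<\pi/2).\tag{24}
$$

In what follows $\|m\|_X\le1$, and all constants, including $b$, are uniform in $m$.

On the rays of section III C we now have $V=O(1/|k|)$, so the iterates of Eq. (6) beyond the first contribute $O(|k|^{-2})$. With $\rho_0$ and $\xi_0$ denoting the values at $\zeta=0$, we also have

$$
|\rho^{-1}-\rho_0^{-1}|\le C|\zeta|/|k|^3,\qquad|\xi-\xi_0-\rho_0\zeta|\le C|\zeta|^2/|k| .
$$

Both $\xi-\xi_0$ and $\rho_0\zeta$ have nonnegative real part. By Eq. (24), we may replace $\rho$ by $\rho_0$ and $\xi-\xi_0$ by $\rho_0\zeta$ in the first iterate, which gives

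$$
\frac{f_j}{A_j(-k^2)}=1+\frac1{2\rho_0}\int m(\kappa)\Big[\frac1\kappa-\frac1{\kappa+2\rho_0}\Big]d\kappa+O(|k|^{-2}).
$$

Here $\rho_0=-ik$ for the numerators in Eq. (14), and $\rho_0=ik$ for the denominators. In all three sectors, therefore,

$$
\Phi_j-\Theta_j=-\frac{\Lambda_m(k)}k+O(|k|^{-2}),\qquad\Lambda_m(k)=\int m(\kappa)\Big[\frac1\kappa-\frac\kappa{\kappa^2+4k^2}\Big]d\kappa,\tag{25}
$$

and $\Lambda_m$ is bounded.

For $k$ at distance at least $1$ from the boundary of $\Omega_j$, Rouché's theorem gives a unique solution $|\sigma_j|<1/2$ of

$$
\Phi_j(k+\sigma_j)=\Theta_j(k).
$$

It is holomorphic in $k$. Since $\Phi_j'=4k^2+O(1/|k|)$, it satisfies $4k^3\sigma_j=\Lambda_m+O(1/|k|)$. By Eq. (16), the $\sigma_j$ differ by $O(e^{-c|k|^2})$ in the overlaps. By Eq. (17), $\sigma_0(k_n)=\sqrt{\lambda_n(W_m)}-k_n$.

We join the bounded functions $k(4k^3\sigma_j-\Lambda_m)$ as in section IV B, symmetrically under complex conjugation, to a function $Z$ on ${\rm Re}\,k\ge b+1$. Let $S'=\{n\in S:k_n>b+5\}$ and

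$$
B(k)=\prod_{n\in S'}\frac{k_n-k}{k_n+k},\qquad Q_m=\frac1k\Big(Z-B\,\mathcal C\big[\bar\partial Z/B\big]\Big).
$$

The product converges. By the estimate (21), $\bar\partial Z/B=O(e^{-c|k|^2})$. Hence $Q_m$ is holomorphic for ${\rm Re}\,k>b+1$, real on the real axis, and bounded by $C/|k|$. Since $B(k_n)=0$, we obtain the exact formula

$$
4k_n^3\big(\sqrt{\lambda_n(W_m)}-k_n\big)=\Lambda_m(k_n)+Q_m(k_n),\qquad n\in S'.\tag{26}
$$

Let $Y$ be the real Banach space of holomorphic functions on ${\rm Re}\,k>b+2$ that are real on the real axis, with norm $\sup|k|^{3/4}|r(k)|$. By Montel's theorem, the functions bounded by $C/|k|$ on ${\rm Re}\,k>b+1$ form a relatively compact set in $Y$. On this set, pointwise convergence implies convergence in $Y$. Each value $Q_m(k)$ is continuous in $m$, by Eq. (6) and dominated convergence. Thus $m\mapsto Q_m\in Y$ is continuous and has relatively compact range.

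### B. Interpolation

On the strip $|{\rm Re}\,k|\le b+4$, both $B$ and $1/B$ are bounded. For $r\in Y$ and $-1\le{\rm Re}\,k<b+3$, define

$$
\tilde r(k)=\frac{B(k)}{2\pi i}\int_{b+3-i\infty}^{b+3+i\infty}\frac{r(k')\,dk'}{B(k')\,(k'-k)}.\tag{27}
$$

The continuation of $\tilde r$ to the right of the contour is the same expression plus $r(k)$. Hence $\tilde r(k_n)=r(k_n)$ for $n\in S'$.

The integral is $O\big((1+|k|)^{-3/4}\ln(2+|k|)\big)$, where the contour is shifted by $\pm1/2$ if $k$ is close to it. Consequently,

$$
|\tilde r(k)|\le C\|r\|_Y(1+|k|)^{-2/3}\qquad({\rm Re}\,k\ge-1).
$$

By Cauchy's estimates, each derivative obeys a bound of the same form on the imaginary axis. Since $\tilde r\in H^2$ is real on the real axis, the conjugate Poisson formula gives

$$
\tilde r(k)=-\frac2\pi\int_0^\infty{\rm Im}\,\tilde r(i\kappa/2)\,\frac{\kappa\,d\kappa}{\kappa^2+4k^2}.
$$

Let $\chi$ be smooth, with $\chi=0$ for $\kappa\le2\kappa_0$ and $\chi=1$ for $\kappa\ge3\kappa_0$. Put

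$$
m_r(\kappa)=\frac2\pi\,\chi(\kappa)\,{\rm Im}\,\tilde r(i\kappa/2).
$$

The map $r\mapsto m_r$ is linear and bounded from $Y$ to $X$, and

$$
-\int\frac{m_r(\kappa)\,\kappa\,d\kappa}{\kappa^2+4k^2}=\tilde r(k)+(Kr)(k).\tag{28}
$$

Here $Kr$ is an integral over $0\le\kappa\le3\kappa_0$ and is $O(|k|^{-2})$. Hence $K$ is a compact operator on $Y$, and $\ker(1+K)$ has finite dimension.

### C. Construction of the force

Let $N=1+|S\setminus S'|+\dim\ker(1+K)$. Choose linearly independent $m_1,\dots,m_{N+1}\in X$ supported in $[\kappa_0,2\kappa_0]$. For small $(r,\mathbf c)\in Y\times\mathbb R^{N+1}$, put $m=m_r+\sum_jc_jm_j$ and

$$
G(r,\mathbf c)=r+Kr-\sum_jc_j\int\frac{m_j(\kappa)\,\kappa\,d\kappa}{\kappa^2+4k^2}+\frac{Q_m-Q_{-m}}2\in Y .
$$

By Eqs. (26) and (28), for $n\in S'$,

$$
2k_n^3\Big(\sqrt{\lambda_n(W_m)}-\sqrt{\lambda_n(-W_m)}\Big)=\int\frac m\kappa\,d\kappa+G(r,\mathbf c)(k_n).\tag{29}
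$$

We collect the following $N$ numbers into a vector $\mathbf d$:

* the integral $\int m\,\kappa^{-1}d\kappa$;
* the differences $\lambda_n(W_m)-\lambda_n(-W_m)$ for $n\in S\setminus S'$;
* $\dim\ker(1+K)$ continuous linear functionals of $r$ that separate the points of $\ker(1+K)$.

The map $(r,\mathbf c)\mapsto(G,\mathbf d,0)$ is odd. It differs from the identity by a continuous compact map, and its values lie in a hyperplane of $Y\times\mathbb R^{N+1}$.

Borsuk's theorem [21] states that an odd compact perturbation of the identity, if it has no zero on a sphere about the origin, has odd degree. The image of the ball would then contain a neighborhood of zero, which is impossible here. The map therefore has a zero on every sufficiently small sphere.

At this zero, Eq. (29) and $\mathbf d=0$ give $\lambda_n(W_m)=\lambda_n(-W_m)$ for all $n\in S$. If $m$ vanished, the separate supports would imply $\mathbf c=0$. Then $G=(1+K)r=0$, and $\mathbf d=0$ would force $r=0$, which is excluded on a sphere. Thus $W_m\ne0$, and Result 1(b) is proved.

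## VI. SPACE AND MOMENTUM DISTRIBUTIONS IN REGION II

### A. Wave function after the step

For real $\lambda=k^2$, the decaying solution also satisfies (cf. Ref. [11])

$$
\phi_0(\zeta)={\rm Ai}(y)+\pi\int_\zeta^\infty\big[{\rm Ai}(y){\rm Bi}(y')-{\rm Bi}(y){\rm Ai}(y')\big]W(\zeta')\phi_0(\zeta')\,d\zeta' .
$$

Put $e(y)=(1+|y|)^{-1/4}\exp[-\frac23\max(y,0)^{3/2}]$. For $y'\ge y$, the modulus of the bracket times $e(y')$ is at most $Ce(y)(1+|y'|)^{-1/2}$. We iterate, split the integral at $\zeta'=\lambda/2$, and use Eq. (3). For large $k$ this gives

$$
|\phi_0-{\rm Ai}(y)|\le Ce(y)\int_\zeta^\infty\frac{|W|\,d\zeta'}{\sqrt{1+|y'|}}\le Ck^{-3/2}e^{-\kappa_0\zeta/4}.
$$

We combine this bound with three standard facts:

* $\int_{-\lambda}^\infty{\rm Ai}^2\,dy\sim k/\pi$;
* ${\rm Ai}(\zeta-\lambda)=(\pi k)^{-1/2}[\cos(\frac23k^3-\frac\pi4-k\zeta)+O(1/k)]$ for bounded $\zeta$;
* $\int_{-\lambda}^\infty e^{-ipy}{\rm Ai}(y)\,dy\to e^{ip^3/3}$.

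At an eigenvalue we have $\phi_0(0)=0$, which fixes the phase of the cosine. The normalized eigenfunctions $\psi_n$, with suitable signs, and their Fourier transforms $F_n$ therefore obey

$$
\psi_n(\zeta)=\frac{\sin k_n\zeta+o(1)}{k_n},\qquad|F_n(p)|=\frac{1+o(1)}{\sqrt{2k_n}},\tag{30}
$$

locally uniformly in $\zeta$ and $p$.

The exact wave function in region II is

$$
\psi_{\rm II}(\zeta,t)=\sum_nD_n\psi_n(\zeta)e^{-i\lambda_nt},\qquad D_n=\int_h^{h+L}\psi_{\rm I}\psi_n\,d\zeta .
$$

Two integrations by parts give

$$
\lambda_nD_n=\big[\psi_{\rm I}'\psi_n\big]_h^{h+L}+\int_h^{h+L}\big[-\psi_{\rm I}''+(\zeta+W)\psi_{\rm I}\big]\psi_n\,d\zeta .
$$

By Eq. (30) and the Riemann–Lebesgue lemma,

$$
D_n=k_n^{-3}\big[\psi_{\rm I}'(h+L)\sin k_n(h+L)-\psi_{\rm I}'(h)\sin k_nh+o(1)\big].\tag{31}
$$

### B. Time dependence at a single point

Both signals in Result 2 have the form $\big|\sum_n\alpha_ne^{-i\lambda_nt}\big|^2$. For the space distribution we have $\alpha_n=D_n\psi_n(\zeta)$, and for the momentum distribution $\alpha_n=D_nF_n(p)$. By Eqs. (30) and (31),

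$$
|\alpha_n|=k_n^{-s}\big(|\Pi(k_n)|+o(1)\big),\tag{32}
$$

with $s=4$ and $s=7/2$, respectively. Here $\Pi$ is a finite trigonometric sum, which is nonzero because the state is admissible and $\zeta>0$. Since $s>3$, we have $\sum|\alpha_n|<\infty$.

By Fejér's theorem [22], the sequence $\tau k_n$ is equidistributed modulo $2\pi$ for every real $\tau\ne0$. This has two consequences.

(i) The average of $|\Pi(k_n)|^2$ over $n$ has a positive limit, and $\Pi$ is bounded. For some $\eta>0$, the set $\mathcal N=\{n:|\alpha_n|\ge\eta k_n^{-s}\}$ therefore has positive lower density.

(ii) Take any two Yukawa forces, equal or not, and a real $\tau\ne0$. The set of $n$ for which $\lambda_n^{(1)}+\tau$ belongs to the second spectrum has density zero. Indeed, subtracting the two conditions (17) and using Eq. (15) gives ${\rm dist}(2\tau k_n,2\pi\mathbb Z)\to0$ along this set.

Let $\alpha(\lambda)$ equal $\alpha_n$ at $\lambda=\lambda_n$ and zero elsewhere. The coefficient of $e^{-i\omega t}$ in the signal is

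$$
\beta(\omega)=\sum_j\alpha(\lambda_j+\omega)\,\overline{\alpha_j}.\tag{33}
$$

It is a time average of the signal multiplied by $e^{i\omega t}$. Equal signals thus give $\beta^{(1)}(\omega)=\beta^{(2)}(\omega)$ for all $\omega$.

Fix $l$ with $\alpha_l^{(1)}\ne0$. Take $\omega=\lambda_n^{(1)}-\lambda_l^{(1)}$, where $n$ is large and lies in the set $\mathcal N$ of the first experiment. The term $j=l$ of $\beta^{(1)}$ has modulus at least $\eta|\alpha_l^{(1)}|k_n^{-s}$.

In both experiments we have $\lambda_j+\omega\ge\lambda_n^{(1)}-C$, so $|\alpha(\lambda_j+\omega)|\le Ck_n^{-s}$ uniformly in $j$. Hence there is a $j_0>l$, independent of $n$, such that the terms with $j>j_0$ of both sums together amount to less than half of the term $j=l$.

By (ii), for all $n$ outside a set of density zero the following terms vanish:

* those of $\beta^{(1)}$ with $j\le j_0$ and $j\ne l$;
* those of $\beta^{(2)}$ with $j\le j_0$ and $\lambda_j^{(2)}\ne\lambda_l^{(1)}$.

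The equality $\beta^{(1)}=\beta^{(2)}$ then requires a nonzero term of $\beta^{(2)}$ with $\lambda_j^{(2)}=\lambda_l^{(1)}$. For this term, $\lambda_j^{(2)}+\omega=\lambda_n^{(1)}$ is an eigenvalue for $W_2$.

The two spectra therefore share the levels $\lambda_n^{(1)}$ for a set of $n$ with positive lower density. Such a set satisfies Eq. (4), and Result 1(a) gives $W_1=W_2$. This proves Result 2.

In particular, consider the differences $\Delta_{\rm Yu}$ of Ref. [7] between the distributions with and without the force. If they are computed exactly for any $W\ne0$, they cannot vanish for all times at any fixed height above the mirror or at any fixed momentum. No admissible change of the initial state can compensate for the force.

## VII. CONCLUSION

The neutron above a mirror has been treated for arbitrary superpositions of Yukawa terms of finite range, without expanding in their strength. The transition frequencies within a set of levels determine the force exactly when $\sum n^{-1/3}$ diverges over that set. If the sum converges, some force cannot even be distinguished from its opposite. In the drop experiment, the distribution at one height or one momentum identifies the force, so the unknown influence of region I is no obstacle in principle.

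These are uniqueness theorems for an ideal mirror and exact data, and Result 2 assumes a pure state observed for all times. The forces constructed in chapter V may have an integrable singularity at the mirror. We have not obtained stability estimates, nor an explicit bound on the number of transitions needed in section IV D. Both would be required to turn the results into limits from noisy data.
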